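# A short proof of Duraj's theorem on random walks with drift in cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duraj found the exact asymptotics of the probability that a lattice random walk with outward drift stays in a cone for $n$ steps and ends in a given set. For a one-point set, the result is the local limit theorem of Denisov and Wachtel after a change of measure. The difficulty is to sum over infinitely many endpoints, which has been done with a sharp survival estimate that is uniform over the cone. We show that no such estimate is needed. By shifting a path and extending it to a fixed endpoint, we deduce the general case from the one-point case in about a page.

## 1. The theorem

Let $S_n=X_1+\dots+X_n$ be a random walk on $\mathbb Z^d$, $d\ge2$, whose steps are independent copies of $X$. Let $K\ne\mathbb R^d$ be an open cone with vertex $0$, and put
$$\Lambda=K\cap\mathbb Z^d,\qquad \tau_x=\inf\{n\ge0:x+S_n\notin K\}.$$
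Throughout, $|\cdot|$ is the maximum norm and $B_r=\{v\in\mathbb R^d:|v|\le r\}$. We make the six assumptions of Duraj [4].

1. The function $R(\theta)=\mathbf Ee^{\theta\cdot X}$ is finite on an open set containing $0$ and a point $h\neq0$ with $\nabla R(h)=0$.
2. $\mathbf P(\theta\cdot X=0)<1$ for every $\theta\ne0$.
3. $X$ is strongly aperiodic: every translate of its support by a vector of $\mathbb Z^d$ generates the group $\mathbb Z^d$.
4. $K$ is convex and contains $h$.
5. $h\cdot y>0$ for every nonzero $y\in\partial K$.

Put $c=R(h)$. Let $\mathbf Q$ be the law of the walk with step distribution
$$\mathbf Q(X=z)=c^{-1}e^{h\cdot z}\,\mathbf P(X=z).$$
Under $\mathbf Q$ the steps are centred and strongly aperiodic, have all moments, and have a nonsingular covariance matrix. Fix a matrix $M$ such that $MX$ has identity covariance under $\mathbf Q$. Let $u$ be the positive harmonic function on $MK$ that vanishes on the boundary, and let $p>0$ be its degree of homogeneity.

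6. The boundary of $K\cap\mathbb S^{d-1}$ is $C^2$, and $u$ extends harmonically to a strictly larger cone. (This is the extension hypothesis of [1] for $MK$.)

Let $V$ and $V'$ be the nonnegative harmonic functions constructed in [1] for the $\mathbf Q$-walks $MS_n$ and $-MS_n$, killed on leaving $MK$. Set
$$\alpha=p+\frac d2,\qquad U(x)=e^{h\cdot x}V(Mx),\qquad U'(y)=e^{-h\cdot y}V'(My).$$

**Theorem** ([4, Theorem 1]). *Under Assumptions 1–6 there is a constant $\rho>0$ such that, for every $x\in\Lambda$ and uniformly in $A\subset\Lambda$,*
$$\lim_{n\to\infty}c^{-n}n^{\alpha}\,\mathbf P(x+S_n\in A,\ \tau_x>n)=\rho\,U(x)\sum_{y\in A}U'(y). \tag{1}$$
*Moreover, $\varrho:=\rho\sum_{y\in\Lambda}U'(y)$ is positive and finite, and*
$$\mathbf P(\tau_x>n)\sim\varrho\,U(x)\,c^nn^{-(p+d/2)}. \tag{2}$$

The functions $U$ and $U'$ may vanish at points near $\partial K$. When the constant in an asymptotic equivalence is zero, the equivalence is understood as a limit, in the form (1).

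## 2. Previous proofs and what is new

Write
$$g_n(x,y)=\mathbf Q(x+S_n=y,\ \tau_x>n),\qquad x,y\in\Lambda .$$
Denisov and Wachtel [1] found the limit of $n^\alpha g_n(x,y)$ for fixed $x$ and $y$. After a change of measure this is exactly (1) for $A=\{y\}$. The content of Duraj's theorem is the passage to infinite sets $A$, which requires control of $g_n(x,y)$ for all $n$ and $y$ at once.

Duraj splits the path in half, bounds the first half by a local estimate from [1], and reverses time in the second half. He then applies the uniform bound
$$\mathbf Q(\tau_y>n)\le C(1+|y|^p)\,n^{-p/2},\qquad y\in K,\ n\ge1, \tag{3}$$
to the reversed walk. He calls (3) the hardest part of the proof. His derivation of it [4, §2.1] uses:

- a strong coupling with Brownian motion;
- boundary estimates for $u$ and for Brownian exit times;
- an estimate for the time needed to get far from $\partial K$;
- optional stopping for a corrected martingale.

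Denisov and Wachtel [3, Theorem 3(a)] later proved a sharper form of (3) under weaker assumptions. Their approach builds a supermartingale from estimates for the Green function of the cone. The recent nonlattice local limit theory [7] takes (3) as an input. Garbit and Raschel [5] treat general drifts, at the level of the exponential rate. The recent paper [6] refers to [4] for the case considered here. The simplest previous proof that I know is therefore Duraj's, with (3) taken from either [4] or [3].

**What is new is a proof that uses no uniform survival estimate.** We keep Duraj's change of measure and his use of dominated convergence. We replace everything between them by an elementary comparison: for every $\varepsilon>0$ there are $w\in\Lambda$ and $C_\varepsilon<\infty$ such that
$$g_n(x,y)\le C_\varepsilon\, e^{\varepsilon|y|}\sup_{j\ge n}g_j(x+w,w)\qquad\text{for all }x,y\in\Lambda,\ n\ge1 .$$
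Thus a single pair of endpoints controls every $y$, and the loss $e^{\varepsilon|y|}$ is absorbed by the change of measure. None of the four tools listed above is needed, nor is the local estimate or the time reversal.

The only asymptotic result on cones that we use is the fixed-endpoint theorem of [1]. Duraj uses it too, and it asserts no uniformity in $y$. In Section 5 we also give a short proof of (3) itself.

Chaining short pieces of path is the classical idea behind Harnack inequalities. Concatenation inside a shifted cone is used in [5] to obtain lower bounds on survival probabilities. Here it gives an upper bound with the exact power of $n$.

## 3. The two quoted results

**Theorem A** (classical local limit theorem; see [8, §7, P9 and the remark following it]). *Let $\varphi$ be the centred Gaussian density with the same covariance as $X$ under $\mathbf Q$. Then*
$$\sup_{z\in\mathbb Z^d}\bigl|k^{d/2}\,\mathbf Q(S_k=z)-\varphi(z/\sqrt k)\bigr|\to0\qquad(k\to\infty).$$

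In particular, there is $b>0$ such that, for all large integers $L$,
$$\mathbf Q(S_{L^2}=z)\ge bL^{-d}\qquad\text{for all }z\in B_L\cap\mathbb Z^d. \tag{4}$$

**Theorem B** ([1, Theorem 6], applied to the walk $MS_n$ in $MK$). *There is $\rho>0$ such that, for each fixed pair $x,y\in\Lambda$,*
$$n^\alpha g_n(x,y)\to\rho\,V(Mx)V'(My)\qquad(n\to\infty).$$

We record that this limit is not identically zero. By [1, Theorem 1], $V(Mx)>0$ if, for some $\gamma>0$, the killed walk from $x$ can reach points $z$ of arbitrarily large norm with $\operatorname{dist}(z,\partial K)\ge\gamma|z|$. Fix $v\in\Lambda$. By (4) there is a path of positive probability from $0$ to $v$. If $x\in\Lambda$ is far enough from $\partial K$, repeating this path leads within $K$ to all the points $x+jv$, $j\geq1$. Hence $V(Mx)>0$ for all such $x$. The same argument applies to $V'$.

## 4. Proof of the theorem

Since $K$ is a convex cone, $K+K\subset K$. A path in $K$ therefore stays in $K$ when shifted by $w\in\Lambda$, so
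$$g_n(x,y)\le g_n(x+w,y+w). \tag{5}$$
By the Markov property,
$$g_n(x,y)\,g_k(y,z)\le g_{n+k}(x,z). \tag{6}$$

**Lemma.** *For every $\varepsilon>0$ there are $w\in\Lambda$ and $L\ge1$ with the following property. For each $y\in\Lambda$ there is an integer $k\ge1$ such that*
$$g_k(y+w,w)\ge e^{-\varepsilon(|y|+L)}.$$

*Proof.* Fix an integer $L$ so large that (4) holds and $bL^{-d}>e^{-\varepsilon L}$. Only finitely many $z$ occur in (4), so there is $r<\infty$ such that
$$\mathbf Q\Bigl(S_{L^2}=z,\ \max_{i\le L^2}|S_i|\le r\Bigr)\ge e^{-\varepsilon L}\qquad\text{for all }z\in B_L\cap\mathbb Z^d. \tag{7}$$
An open cone contains arbitrarily large cubes, so we can choose $w\in\Lambda$ with $w+B_{r+1}\subset K$.

Given $y\in\Lambda$, let $m=\lceil |y|/L\rceil$. For $0\le j\le m$ put $y_j=\lfloor jy/m\rfloor$, rounding each coordinate down. Then $y_0=0$ and $y_m=y$. Since $|y|/m\le L$ and $L$ is an integer, $|y_j-y_{j-1}|\le L$. Also, for $1\le j\le m$,
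$$y_j+w+B_r\ \subset\ \tfrac jm\,y+(w+B_{r+1})\ \subset\ K+K\ \subset\ K.$$
So (7), with $z=y_{j-1}-y_j$, gives
$$g_{L^2}(y_j+w,\,y_{j-1}+w)\ge e^{-\varepsilon L}.$$
Multiplying these $m$ inequalities and using (6), we obtain
$$g_{mL^2}(y+w,w)\ge e^{-\varepsilon mL}\ge e^{-\varepsilon(|y|+L)}.\qquad\blacksquare$$

*Proof of the theorem.* First, as noted in [4], there is $\eta>0$ such that
$$h\cdot y\ge\eta|y|\qquad\text{for all }y\in K. \tag{8}$$
Indeed, the connected set $\{y\ne0:h\cdot y\le0\}$ misses $\partial K$ by Assumption 5. It contains $-h$, which is not in $K$ because $h\in K$ and $0\notin K$. Hence it misses $\overline K$, and (8) follows by compactness of $\overline K\cap\{|y|=1\}$.

Fix $x\in\Lambda$. Take $w$ and $L$ from the lemma with $\varepsilon=\eta/2$. By Theorem B for the single pair $(x+w,w)$,
$$C_x:=\sup_{j\ge1}\,j^\alpha g_j(x+w,w)<\infty .$$
Let $y\in\Lambda$, and let $k=k(y)$ be given by the lemma. By (5) and (6), for every $n\ge1$,
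$$g_n(x,y)\le g_n(x+w,y+w)\le\frac{g_{n+k}(x+w,w)}{g_k(y+w,w)}\le \frac{C_x\,e^{\varepsilon(|y|+L)}}{(n+k)^{\alpha}}\le \frac{C_x\,e^{\varepsilon(|y|+L)}}{n^{\alpha}}. \tag{9}$$

By the definition of $\mathbf Q$, the $\mathbf P$-probability of any $n$-step path from $x$ to $y$ is $c^ne^{h\cdot(x-y)}$ times its $\mathbf Q$-probability. Therefore
$$f_n(y):=c^{-n}n^\alpha\,\mathbf P(x+S_n=y,\ \tau_x>n)=e^{h\cdot(x-y)}\,n^\alpha g_n(x,y).$$
By Theorem B, $f_n(y)\to\rho\,U(x)U'(y)$ for each $y\in\Lambda$. By (8) and (9),
$$0\le f_n(y)\le C_x\,e^{h\cdot x+\varepsilon L}\,e^{-\eta|y|/2}.$$
The right side does not depend on $n$ and is summable over $\Lambda$. By dominated convergence, the limit of $f_n$ is summable and
$$\sum_{y\in\Lambda}\bigl|f_n(y)-\rho\,U(x)U'(y)\bigr|\to0 .$$
This proves (1), uniformly in $A$. Since neither $U$ nor $U'$ vanishes identically on $\Lambda$, it also gives $0<\varrho<\infty$. Taking $A=\Lambda$ gives (2). $\blacksquare$

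## 5. Complements

Nothing in this section is used above.

### 5.1 A short proof of the uniform bound (3)

The same comparison with one fixed point recovers Duraj's key estimate. Fix $a\in\Lambda$ with $V(Ma)>0$. We use two facts about this one starting point [1, Theorems 1 and 3]:

- $k^{p/2}\,\mathbf Q(\tau_a>k)$ tends to a positive finite limit.
- Given $\tau_a>k$, the $\mathbf Q$-law of $(a+S_k)/\sqrt k$ converges weakly to a law with a positive density on $K$.

Choose $w$ with $w+B_1\subset K$. The set $w+K$ is a nonempty open subset of $K$. So there are $\delta>0$ and an integer $k_0\ge1$ such that
$$\mathbf Q\bigl(\tau_a>k,\ a+S_k\in\sqrt k\,(w+K)\bigr)\ge\delta k^{-p/2}\qquad\text{for all }k\ge k_0 .$$

Given $y\in K$, take $k=k_0+\lceil|y|^2\rceil$. Then $\sqrt k\,w-y\in\sqrt k\,(w+B_1)\subset K$, and hence $\sqrt k\,(w+K)\subset y+K$. By shifting paths, survival for $n$ steps is at least as likely from any point of $y+K$ as from $y$. The Markov property at time $k$ now gives
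$$C n^{-p/2}\ \ge\ \mathbf Q(\tau_a>n)\ \ge\ \mathbf Q(\tau_a>k+n)\ \ge\ \delta k^{-p/2}\,\mathbf Q(\tau_y>n).$$
Since $k^{p/2}\le C'(1+|y|^p)$, this proves (3). $\blacksquare$

### 5.2 Weaker hypotheses

Section 4 uses moments only through Theorems A and B. Thus, as Duraj remarks for his own proof, Assumption 1 can be relaxed. It is enough that $c<\infty$ and that, under $\mathbf Q$, the step is centred and has a finite moment of some order $\beta>2$ with $\beta\ge p$.

Assumption 6 enters only through Theorem B. By [2], the limit theorems of [1] hold for every convex cone, so this assumption can be dropped.

### 5.3 Aperiodicity cannot be dropped

A remark following Theorem 1 in [4] says that (2) does not require Assumption 3. As stated, that remark is incorrect.

Let $K=(0,\infty)^2$. Let the coordinates of $X$ be independent, each equal to $1$ with probability $q\in(0,\frac12)$ and to $-1$ otherwise. All the other assumptions hold, with $M$ the identity and $V(x)=u(x)=x_1x_2$ on $\Lambda$. From $x=(1,1)$ the walk can leave $K$ only at odd times, so
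$$\frac{\mathbf P(\tau_x>2n)}{\mathbf P(\tau_x>2n-1)}=1\qquad\text{for all }n\geq1.$$
But (2) would force this ratio to tend to $c=4q(1-q)<1$.

## References

Theorem and section numbers for [3] and [4] refer to the arXiv versions.

[1] D. Denisov and V. Wachtel, *Random walks in cones*, Ann. Probab. 43 (2015), 992–1044. arXiv:1110.1254.

[2] D. Denisov and V. Wachtel, *Alternative constructions of a harmonic function for a random walk in a cone*, Electron. J. Probab. 24 (2019). arXiv:1805.01437.

[3] D. Denisov and V. Wachtel, *Random walks in cones revisited*, Ann. Inst. Henri Poincaré Probab. Stat. 60 (2024). arXiv:2112.10244.

[4] J. Duraj, *Random walks in cones: the case of nonzero drift*, Stochastic Process. Appl. 124 (2014), 1503–1518. arXiv:1306.5996.

[5] R. Garbit and K. Raschel, *On the exit time from a cone for random walks with drift*, Rev. Mat. Iberoam. 32 (2016), 511–532. arXiv:1306.6761.

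[6] T. A. Nguyen and V. Wachtel, *Random walks with drift in the positive quadrant*, arXiv:2602.07538 (2026).

[7] T. D. C. Pham, M. Peigné and D. T. Son, *A local limit theorem for nonlattice multidimensional random walks in cones*, arXiv:2603.26228 (2026).

[8] F. Spitzer, *Principles of Random Walk*, 2nd edition, Springer, 1976.
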